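# A short proof of strong convergence for Wigner matrices with four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson proved that a self-adjoint polynomial in independent Wigner matrices with finite fourth moments has, almost surely and for large dimension, no eigenvalues away from its limiting spectrum. We give a short, self-contained proof. We let the matrices act by multiplication on random vectors of low Hoeffding degree. The Cauchy–Schwarz inequality and a polar decomposition show that, on such vectors, they are close in operator norm to a free semicircular family. The proof uses no linearization, resolvents, Gaussian comparison or path counting. The Bai–Yin theorem is obtained as a special case instead of being assumed.

## 1. Introduction

### 1.1 The theorem

Fix $m\ge 1$. Let $x_a(i,j)$, for $1\le a\le m$ and $1\le i\le j<\infty$, be independent complex random variables whose laws depend only on $a$ and on whether $i=j$. Assume that $x_a(1,1)$ is real and that
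$$
\mathbb E\,x_a(1,2)=0,\qquad \mathbb E|x_a(1,2)|^2=1,\qquad \mathbb E|x_a(1,2)|^4<\infty,\qquad \mathbb E\,x_a(1,1)^2<\infty .
$$
Put $x_a(j,i)=\overline{x_a(i,j)}$ and
$$
X_a^N=N^{-1/2}\big(x_a(i,j)\big)_{i,j\le N},\qquad X^N=(X^N_1,\dots,X^N_m).
$$

Let $\mathcal F$ be the Hilbert space with orthonormal basis $|w\rangle$ indexed by the finite words $w$ in the letters $1,\dots,m$, including the empty word $\varnothing$. Define $\ell_a|w\rangle=|aw\rangle$ and $s_a=\ell_a+\ell_a^*$. Then
$$
\ell_a^*\ell_b=\delta_{ab},\qquad \ell_a^*|\varnothing\rangle=0,\qquad \|s_a\|\le 2 .
$$
With the state $\tau(T)=\langle\varnothing|T|\varnothing\rangle$, the tuple $s=(s_1,\dots,s_m)$ is the standard model of a free semicircular family [VDN].

A *polynomial* is a finite sum $f=\sum_w A_w\otimes z_w$. Here $A_w\in M_n(\mathbb C)$, and $z_{a_1\cdots a_k}=z_{a_1}\cdots z_{a_k}$ is a monomial in noncommuting self-adjoint variables. We write $\operatorname{tr}$ for the normalized trace. If $f=f^*$, let $\mu_f$ be the spectral distribution of $f(s)$ in the state $\operatorname{tr}\otimes\tau$.

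**Theorem 1.** *Let $f$ be a polynomial.*

*(a) If $f=f^*$ and $\varepsilon>0$, then almost surely, for all large $N$, every eigenvalue of $f(X^N)$ lies within $\varepsilon$ of $\operatorname{supp}\mu_f$.*

*(b) If $f=f^*$, the empirical eigenvalue distribution of $f(X^N)$ converges weakly to $\mu_f$ almost surely.*

*(c) $\|f(X^N)\|\to\|f(s)\|$ almost surely.*

Part (a) is Anderson's main theorem [A, Theorem 2]. Parts (b) and (c) are his Theorem 1 and Corollary 1. Taking $m$ finite loses nothing, since a polynomial involves finitely many variables. Anderson also assumes that the off-diagonal entries have independent real and imaginary parts, and that the diagonal entries are centred with four moments. We do not need these assumptions.

### 1.2 Previous proofs

Convergence of the norm of a single Wigner matrix under a fourth moment assumption is due to Bai and Yin [BY]. Polynomials in GUE matrices were treated by Haagerup and Thorbjørnsen [HT] (see also [HST]). Schultz [Sc] treated the other Gaussian ensembles, and Capitaine and Donati-Martin [CD] treated symmetric laws satisfying a Poincaré inequality.

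Anderson's proof takes nearly eighty pages. It uses linearization, the Schwinger–Dyson equation and an explicit $1/N$ correction, and it quotes [BY] and the path count of Füredi and Komlós [FK]. Belinschi and Capitaine [BC] later allowed deterministic matrices as well.

The simplest existing route to Theorem 1 that we know has four components.

1. **A Gaussian theorem.** This can be proved by interpolation [BBvH] or by the polynomial method [CGvH]. Recently Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] gave simple Fock-space proofs of sharp norm bounds for Gaussian series.
2. **Universality of the spectrum** for sums of independent matrices. This is due to Brailovskaya and van Handel [BvH], who deduce strong convergence for Wigner matrices with $4+\varepsilon$ moments. Tropp [T] gave a more elementary proof of the underlying resolvent comparison.
3. **Linearization** [HT], to pass from sums to polynomials.
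4. **Truncation**, for example by means of [BY] as in [A], to reach exactly four moments.

### 1.3 What is new

We replace the first three components by a single estimate, Theorem 2 below. It tolerates entries so large that the fourth component becomes elementary.

Fix $N\ge2$. Let $Y_a=N^{-1/2}(y_a(i,j))_{i,j\le N}$, for $1\le a\le m$, be random Hermitian matrices with zero diagonal. For each *edge* $e=\{i,j\}$ with $i<j$, put $\xi_e=(y_a(i,j))_{a\le m}$. Assume that the vectors $\xi_e$ are independent and that, for $i\ne j$,
$$
\mathbb E\,y_a(i,j)=0,\qquad \mathbb E\,\overline{y_a(i,j)}\,y_b(i,j)=\delta_{ab},\qquad |y_a(i,j)|\le K. \tag{1}
$$
Necessarily $K\ge1$.

Realize the $\xi_e$ as the coordinates of a product probability space $\Omega$. On $L^2(\Omega)$, let $P_e$ be the operator that integrates out $\xi_e$, and let $Q_e=1-P_e$. These are commuting orthogonal projections. Hence $L^2(\Omega)$ is the orthogonal sum of the eigenspaces of
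$$
\mathcal N=\sum_e Q_e ,
$$
whose eigenvalues are nonnegative integers, called *degrees*. This is the Hoeffding decomposition [H, ES].

Let $H=L^2(\Omega;\mathbb C^N)$. Let $H_k$ consist of the vectors whose components have degree $k$, and put $H_{\le p}=H_0\oplus\dots\oplus H_p$. The matrices $Y_a$ act on $H$ by multiplication. We will see that they map $H_{\le k}$ into $H_{\le k+1}$.

**Theorem 2.** *Let $p\ge1$ be an integer such that $\theta:=9mKp/\sqrt N\le1$. There is a linear isometry $J:H_{\le p}\to\mathcal F\otimes H$ such that*
$$
\|JY_au-(s_a\otimes1)Ju\|\le\theta\|u\|\qquad\text{for all } a \text{ and all } u\in H_{\le p-1}. \tag{2}
$$
*Consequently, if $f=\sum_wA_w\otimes z_w$ is self-adjoint of degree at most $d$, and $q\geq 1$ is an integer with $qd\le p$, then*
$$
\mathbb E\operatorname{tr}f(Y)^{2q}\le\big(\|f(s)\|+C_f\,\theta\big)^{2q},\qquad C_f=\sum_w3^{|w|}\|A_w\|. \tag{3}
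$$

**Sources of the ideas.** For Gaussian matrices, [BKNPW] view a random matrix as a multiplication operator, split it into creation and annihilation parts, and restrict it to low degrees. For non-Gaussian sums they refer to [BvH, T] and announce forthcoming operator-theoretic work. Shlyakhtenko [Sh] and Caspers and Chen [CC] deduce strong convergence of operator models related to $q$-Gaussians from approximate Cuntz–Toeplitz type relations, using ultraproducts. The splitting into creation, annihilation and preservation parts is familiar in quantum probability [HP]. The map $J$ is the Wold decomposition of a row isometry [P]. The sparsity of large entries, used in our truncation, is a standard device for heavy-tailed matrices [ABP].

Our contribution is to show that the relations $\ell_a^*\ell_b=\delta_{ab}$ hold approximately for *arbitrary* entry laws satisfying (1), and to turn this into the direct comparison (2), which handles all polynomials at once.

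Sections 2 and 3 prove Theorem 2, and Section 4 proves Theorem 1(a). Section 5 adds parts (b) and (c). We use only basic Hilbert space theory, including the continuous functional calculus, together with Markov's inequality, the Borel–Cantelli lemma and Weierstrass approximation. We do not aim at optimal rates, and we do not recover the $1/N$ correction that Anderson computes along the way.

## 2. Approximate creation operators

Inner products are linear in the second variable. We write $P_{ij}=P_{ji}$ for $P_{\{i,j\}}$, and likewise for $Q$. We identify a bounded random variable with the operator of multiplication by it.

The projection $P_{ij}$ commutes with the projections and entries belonging to all other edges. On its own edge, (1) gives
$$
P_{ij}\,y_a(i,j)\,P_{ij}=0,\qquad P_{ij}\,\overline{y_a(i,j)}\,y_b(i,j)\,P_{ij}=\delta_{ab}P_{ij}.
$$
For $i\neq j$ define $c_a(i,j)=y_a(i,j)P_{ij}$. The two identities say that
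$$
c_a(i,j)=Q_{ij}\,c_a(i,j)\,P_{ij},\qquad c_a(i,j)^*c_b(i,j)=\delta_{ab}P_{ij}. \tag{4}
$$
In particular $\|c_a(i,j)\|\le1$, and
$$
\|c_a(i,j)^*\phi\|\le\|Q_{ij}\phi\|\qquad(\phi\in L^2(\Omega)). \tag{5}
$$

Expanding $(1-P_{ij})\,y_a(i,j)\,(1-P_{ij})$ gives
$$
y_a(i,j)=c_a(i,j)+c_a(j,i)^*+Q_{ij}\,y_a(i,j)\,Q_{ij}. \tag{6}
$$
By (4), $\mathcal Nc_a(i,j)=c_a(i,j)(\mathcal N+1)$. So the first term in (6) raises the degree by exactly one, and the second lowers it by one. The third commutes with every $Q_e$, so it preserves the degree.

Define bounded operators on $H$ by
$$
(L_au)_i=\frac1{\sqrt N}\sum_{j\ne i}c_a(i,j)\,u_j,\qquad (D_au)_i=\frac1{\sqrt N}\sum_{j\ne i}Q_{ij}\,y_a(i,j)\,Q_{ij}\,u_j .
$$
Then
$$
Y_a=L_a+L_a^*+D_a,
$$
and the three terms map $H_k$ into $H_{k+1}$, $H_{k-1}$ and $H_k$ respectively, where $H_{-1}=\{0\}$.

**Lemma 3.** *For $p\ge1$ and $u,v\in H_{\le p}$,*
$$
\|D_av\|\le\frac{Kp}{\sqrt N}\|v\|,\qquad
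\big|\langle L_au,L_bv\rangle-\delta_{ab}\langle u,v\rangle\big|\le\frac{4p}{N}\|u\|\|v\| .
$$

*Proof.* Assume $\|u\|=\|v\|=1$. If $\phi$ has degree at most $p$, then
$$
\sum_e\|Q_e\phi\|^2=\langle\phi,\mathcal N\phi\rangle\le p\|\phi\|^2. \tag{7}
$$
By Cauchy–Schwarz and (7), applied to the components of $u$ and $v$,
$$
|\langle u,D_av\rangle|\le\frac K{\sqrt N}\sum_{i\ne j}\|Q_{ij}u_i\|\,\|Q_{ij}v_j\|\le\frac{Kp}{\sqrt N}.
$$
Since $D_av\in H_{\le p}$, this proves the first bound.

For the second, write
$$
N\langle L_au,L_bv\rangle=\sum_r\sum_{i,j\ne r}\big\langle c_a(r,i)u_i,\;c_b(r,j)v_j\big\rangle .
$$

*Terms with $i=j$.* By (4), their sum is
$$
\delta_{ab}\sum_{i\ne r}\langle u_i,P_{ri}v_i\rangle
=\delta_{ab}\Big((N-1)\langle u,v\rangle-\sum_{i\ne r}\langle Q_{ri}u_i,Q_{ri}v_i\rangle\Big).
$$
By Cauchy–Schwarz and (7), this is within $1+p$ of $N\delta_{ab}\langle u,v\rangle$.

*Terms with $i\ne j$.* The edges $\{r,i\}$ and $\{r,j\}$ are different, so $c_a(r,i)^*$ commutes with $c_b(r,j)$. By (5),
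$$
\big|\langle c_a(r,i)u_i,\,c_b(r,j)v_j\rangle\big|
=\big|\langle c_b(r,j)^*u_i,\,c_a(r,i)^*v_j\rangle\big|
\le\|Q_{rj}u_i\|\,\|Q_{ri}v_j\| .
$$
Each edge corresponds to two ordered pairs. By Cauchy–Schwarz and (7), these terms therefore contribute at most
$$
\Big(\sum_i\sum_{r\ne j}\|Q_{rj}u_i\|^2\Big)^{1/2}\Big(\sum_j\sum_{r\ne i}\|Q_{ri}v_j\|^2\Big)^{1/2}\le2p,
$$
where the inner sums run over ordered pairs of distinct indices. The total error is at most $1+3p\le4p$. ∎

## 3. Proof of Theorem 2

**Step 1. Make the relations exact.** Define
$$
R:(H_{\le p-1})^m\to H_{\le p},\qquad R(u^1,\dots,u^m)=\sum_aL_au^a .
$$
Its adjoint is $R^*u=(L_1^*u,\dots,L_m^*u)$. Lemma 3 gives
$$
\|R^*R-1\|\le\gamma:=4mp/N,
$$
and $\gamma<1$ because $\theta\le1$. Hence $V=R(R^*R)^{-1/2}$ is an isometry. Since $|\sqrt t-1|\le|t-1|$ for $t\ge0$,
$$
\|R-V\|=\|(R^*R)^{1/2}-1\|\le\gamma. \tag{8}
$$

Write $V(u^1,\dots,u^m)=\sum_aV_au^a$, where $V_a:H_{\le p-1}\to H_{\le p}$. Then $V_a^*V_b=\delta_{ab}$. The operator $R^*R$ preserves each $(H_k)^m$, and therefore so does $(R^*R)^{-1/2}$. Thus $V_a$ raises the degree by one, and $V_a^*$ lowers it by one. By (8) and Lemma 3, every $u\in H_{\le p-1}$ satisfies
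$$
\|Y_au-(V_a+V_a^*)u\|\le\Big(2\gamma+\frac{Kp}{\sqrt N}\Big)\|u\|\le\theta\|u\|. \tag{9}
$$

**Step 2. Identify $V_a$ with $\ell_a$.** Let $\Pi=1-VV^*$, an orthogonal projection on $H_{\le p}$. For $u\in H_{\le p}$ define
$$
Ju=\sum_{k\ge0}\ \sum_{a_1,\dots,a_k}|a_1\cdots a_k\rangle\otimes\Pi\,V_{a_k}^*\cdots V_{a_1}^*u .
$$
The terms with $k>p$ vanish. From now on we write $\ell_a$ and $s_a$ also for $\ell_a\otimes1$ and $s_a\otimes1$. Grouping words by their first letter gives
$$
Ju=|\varnothing\rangle\otimes\Pi u+\sum_a\ell_a\,JV_a^*u. \tag{10}
$$
The $m+1$ terms on the right are orthogonal. Also $\|u\|^2=\|\Pi u\|^2+\sum_a\|V_a^*u\|^2$. Since $V_a^*$ lowers the degree, induction on $k$ shows that $J$ is isometric on $H_{\le k}$ for $k=0,\dots,p$.

Applying $\ell_a^*$ to (10) gives $\ell_a^*Ju=JV_a^*u$. For $u\in H_{\le p-1}$, substituting $V_bu$ for $u$ in (10) gives $JV_bu=\ell_bJu$, because $\Pi V_b=0$ and $V_a^*V_b=\delta_{ab}$. Hence
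$$
J(V_a+V_a^*)u=s_aJu\qquad(u\in H_{\le p-1}).
$$
Together with (9), this proves (2).

**Step 3. Pass to polynomials.** By (2), $\|Y_au\|\le3\|u\|$ on $H_{\le p-1}$. For a word $w$ of length $k\le p$ and $u\in H_{\le p-k}$, move $J$ through the factors of $Y_w$ one at a time, using (2). This gives
$$
\|JY_wu-s_wJu\|\le\theta\sum_{j=1}^{k}2^{j-1}3^{k-j}\|u\|\le3^k\theta\|u\|. \tag{11}
$$
Tensor with $A_w$ and sum over $w$. Since $1\otimes J$ is an isometry, we obtain
$$
\|f(Y)u\|\le\big(\|f(s)\|+C_f\theta\big)\|u\|\qquad(u\in\mathbb C^n\otimes H_{\le p-d}). \tag{12}
$$

Let $b_1,\dots,b_{nN}$ be the standard basis of $\mathbb C^n\otimes\mathbb C^N$, regarded as constant random vectors. They have degree $0$, and each application of $f(Y)$ raises the degree by at most $d$. Since $qd\le p$, we may apply (12) $q$ times. As $f(Y)$ is Hermitian,
$$
\mathbb E\operatorname{tr}f(Y)^{2q}=\frac1{nN}\sum_{\alpha=1}^{nN}\|f(Y)^qb_\alpha\|_{\mathbb C^n\otimes H}^2\le\big(\|f(s)\|+C_f\theta\big)^{2q}.
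$$
This is (3). ∎

## 4. Proof of Theorem 1(a)

**Step 1. The truncated matrices.** For $i<j\le N$, let
$$
\hat x_a(i,j)=x_a(i,j)\,\mathbf 1\{|x_a(i,j)|\le N^{2/5}\}.
$$
Let $\beta_{a,N}$ and $\sigma_{a,N}^2$ be its mean and variance, and let $M=\max_a\mathbb E|x_a(1,2)|^4$. Dominated convergence gives $\sigma_{a,N}\to1$. Since $x_a(1,2)$ is centred,
$$
|\beta_{a,N}|\le\mathbb E\big[|x_a(1,2)|\,\mathbf 1\{|x_a(1,2)|>N^{2/5}\}\big]\le MN^{-6/5}.
$$

For large $N$, put $y_a(i,j)=(\hat x_a(i,j)-\beta_{a,N})/\sigma_{a,N}$ for $i<j$. Let $Y_a^N$ be the corresponding normalized Hermitian matrices with zero diagonal. For large $N$ they satisfy (1) with $K=3N^{2/5}$. Take
$$
p=\lfloor N^{1/20}\rfloor,\qquad\text{so that}\qquad\theta\le27m\,N^{-1/20}\to0 . \tag{13}
$$

Let $f=f^*$ have degree at most $d$, where $d\ge1$. Let $q=\lfloor p/d\rfloor$ and $t>0$. We have $\|f(Y^N)\|^{2q}\le nN\operatorname{tr}f(Y^N)^{2q}$. So (3) and Markov's inequality give, for large $N$,
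$$
\mathbb P\big(\|f(Y^N)\|\ge\|f(s)\|+2t\big)\le nN\left(\frac{\|f(s)\|+t}{\|f(s)\|+2t}\right)^{2q}.
$$
This is summable in $N$, because $q$ grows like a power of $N$. By Borel–Cantelli,
$$
\limsup_{N\to\infty}\|f(Y^N)\|\le\|f(s)\|\quad\text{almost surely.} \tag{14}
$$

**Step 2. Removing the truncation.** Fix $a$. Call an off-diagonal entry $x_a(i,j)$, with $i,j\le N$, *large* if its modulus exceeds $N^{2/5}$. Almost surely, the following two statements hold.

*For all large $N$, each row contains at most three large entries.* The entries of a row are independent, so the probability that some row contains four large entries is at most
$$
N\cdot N^4\,(MN^{-8/5})^4=M^4N^{-7/5},
$$
which is summable.

*We have $\max_{i,j\le N}|x_a(i,j)|=o(\sqrt N)$.* For every $t>0$,
$$
\sum_{j\ge1}\sum_{i\le j}\mathbb P\big(|x_a(i,j)|>t\sqrt j\big)\le t^{-4}M+t^{-2}\,\mathbb E\,x_a(1,1)^2<\infty .
$$
Thus only finitely many pairs $i\le j$ satisfy $|x_a(i,j)|>t\sqrt j$. Let $t\to0$ along a sequence.

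The matrix $\sqrt N\,(X_a^N-\sigma_{a,N}Y_a^N)$ is the sum of the diagonal entries, the large entries, and a matrix with entries of modulus at most $|\beta_{a,N}|$. The norm of a Hermitian matrix is at most its largest absolute row sum. Hence almost surely, for large $N$,
$$
\|X_a^N-\sigma_{a,N}Y_a^N\|\le N^{-1/2}\Big(4\max_{i,j\le N}|x_a(i,j)|+N|\beta_{a,N}|\Big)\longrightarrow0 .
$$
By (14), $\limsup_N\|Y_a^N\|\le2$. Since $\sigma_{a,N}\to1$, it follows that
$$
\|X_w^N-Y_w^N\|\to0\quad\text{almost surely, for every word }w. \tag{15}
$$
Combining (14) and (15), every self-adjoint polynomial $f$ satisfies
$$
\limsup_{N\to\infty}\|f(X^N)\|\le\|f(s)\|\quad\text{almost surely.} \tag{16}
$$

**Step 3. From norms to spectra.** Fix $f=f^*$ and put $\varphi(t)=\operatorname{dist}(t,\operatorname{supp}\mu_f)$. We first check that
$$
\varphi(f(s))=0. \tag{17}
$$
This is the standard faithfulness of the vacuum state [VDN], and we recall the argument.

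Let $r_b|w\rangle=|wb\rangle$, and let $\pi$ be the projection onto $|\varnothing\rangle$. On basis vectors one checks that $[\ell_a,r_b]=0$ and $[\ell_a^*,r_b]=\delta_{ab}\pi$. These relations and their adjoints show that $s_b'=r_b+r_b^*$ commutes with every $s_a$. Hence $s_b'$ commutes with every entry $T$ of the $n\times n$ operator matrix $\varphi(f(s))$.

Each such $T$ kills $|\varnothing\rangle$, because the sum of $\|T|\varnothing\rangle\|^2$ over all entries equals $n\int\varphi^2\,d\mu_f=0$. By induction on length, every $|w\rangle$ is a polynomial in $s_1',\dots,s_m'$ applied to $|\varnothing\rangle$. So $T=0$, which proves (17).

Now let $I=[-\|f(s)\|-1,\|f(s)\|+1]$. Choose a real polynomial $h$ in one variable with $|h-\varphi|\le\varepsilon/3$ on $I$. By (17), $\|h(f(s))\|\le\varepsilon/3$. By (16), almost surely the spectrum of $f(X^N)$ lies in $I$ for large $N$. Applying (16) to the polynomial $h(f)$ gives
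$$
\limsup_{N\to\infty}\|\varphi(f(X^N))\|\le\frac\varepsilon3+\|h(f(s))\|\le\frac{2\varepsilon}3\quad\text{almost surely.}
$$
Finally, $\|\varphi(f(X^N))\|$ is the largest distance from an eigenvalue of $f(X^N)$ to $\operatorname{supp}\mu_f$. This proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b) and (c)

Part (b) is classical, but the same isometry proves it quickly. We keep $Y=Y^N$, $p$ and $\theta$ from (13), and the notation of Section 3.

Let $\mathbf e_i$ be a standard basis vector of $\mathbb C^N$. Let $u=\phi\,\mathbf e_i$, where $\phi\in L^2(\Omega)$ has degree at most $p$. By (5) and (7),
$$
\|L_a^*u\|^2\le\frac1N\sum_{j\ne i}\|Q_{ij}\phi\|^2\le\frac pN\|u\|^2 .
$$
So (10) and (8) give
$$
\big\|Ju-|\varnothing\rangle\otimes u\big\|=\sqrt2\,\|V^*u\|\le\sqrt2\,\big(\sqrt{mp/N}+\gamma\big)\|u\|\le\theta\|u\|. \tag{18}
$$

Fix a word $w$ of length $d\ge1$. Take $u=\phi\,\mathbf e_i$ and $v=\psi\,\mathbf e_i$, where $\phi$ has degree at most $p-d$ and $\psi$ has degree at most $p$. Then
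$$
\mathbb E\big[\bar\psi\,(Y_w)_{ii}\,\phi\big]=\langle Jv,JY_wu\rangle .
$$
Use (11) to replace $JY_wu$ by $s_wJu$. Then use (18) to replace $Ju$ and $Jv$ by $|\varnothing\rangle\otimes u$ and $|\varnothing\rangle\otimes v$. The result is $\tau(s_w)\,\mathbb E[\bar\psi\phi]$, and the total error is at most $(3^d+2\cdot2^d)\theta\|\psi\|\|\phi\|$.

Average over $i$ and put $Z_N=\operatorname{tr}Y_w^N-\tau(s_w)$. We obtain
$$
\big|\mathbb E[\bar\psi Z_N\phi]\big|\le3^{d+1}\theta\,\|\psi\|\|\phi\| .
$$
By (6), $Z_N^k$ has degree at most $kd$. For $kd\le p$ we may therefore take $\phi=Z_N^{k-1}$ and $\psi=Z_N^k$, which gives
$$
\|Z_N^k\|_{L^2}\le3^{d+1}\theta\,\|Z_N^{k-1}\|_{L^2}.
$$
Iterating up to $k=20$ and using (13), we find for large $N$ that
$$
\mathbb E|Z_N|^{40}\le(3^{d+1}\theta)^{40}=O(N^{-2}).
$$
Hence $Z_N\to0$ almost surely. By (15), $\operatorname{tr}X_w^N\to\tau(s_w)$ almost surely for every word $w$.

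For self-adjoint $f$, all moments of the empirical eigenvalue distribution of $f(X^N)$ therefore converge almost surely to those of $\mu_f$. Since $\mu_f$ has compact support, (b) follows.

For (c), replace $f$ by $f^*f$, so that we may assume $f=f^*$. By (17), the spectrum of $f(s)$ is contained in $\operatorname{supp}\mu_f$. So (b) gives $\liminf_N\|f(X^N)\|\ge\|f(s)\|$ almost surely, and (16) gives the matching upper bound. ∎

Taking $m=n=1$ and $f=z_1$ recovers the Bai–Yin limit $\|X_1^N\|\to\|s_1\|=2$.

## References

[A] G. W. Anderson, Convergence of the largest singular value of a polynomial in independent Wigner matrices, *Ann. Probab.* 41 (2013), 2103–2181.

[ABP] A. Auffinger, G. Ben Arous and S. Péché, Poisson convergence for the largest eigenvalues of heavy tailed random matrices, *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009), 589–610.

[BY] Z. D. Bai and Y. Q. Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, *Ann. Probab.* 16 (1988), 1729–1741.

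[BBvH] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, *Invent. Math.* 234 (2023), 419–487.

[BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

[BC] S. T. Belinschi and M. Capitaine, Spectral properties of polynomials in independent Wigner and deterministic matrices, *J. Funct. Anal.* 273 (2017), 3901–3963.

[BvH] T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024), 1734–1838.

[CD] M. Capitaine and C. Donati-Martin, Strong asymptotic freeness for Wigner and Wishart matrices, *Indiana Univ. Math. J.* 56 (2007), 767–803.

[CC] M. Caspers and E. Chen, Strongly convergent matrix models for $q$-Gaussian algebras, arXiv:2607.15100.

[CGvH] C.-F. Chen, J. Garza-Vargas and R. van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.

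[ES] B. Efron and C. Stein, The jackknife estimate of variance, *Ann. Statist.* 9 (1981), 586–596.

[FK] Z. Füredi and J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981), 233–241.

[HST] U. Haagerup, H. Schultz and S. Thorbjørnsen, A random matrix approach to the lack of projections in $C^*_{\mathrm{red}}(\mathbb F_2)$, *Adv. Math.* 204 (2006), 1–83.

[HT] U. Haagerup and S. Thorbjørnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, *Ann. of Math.* 162 (2005), 711–775.

[H] W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* 19 (1948), 293–325.

[HP] R. L. Hudson and K. R. Parthasarathy, Quantum Ito's formula and stochastic evolutions, *Comm. Math. Phys.* 93 (1984), 301–323.

[P] G. Popescu, Isometric dilations for infinite sequences of noncommuting operators, *Trans. Amer. Math. Soc.* 316 (1989), 523–536.

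[Sc] H. Schultz, Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases, *Probab. Theory Related Fields* 131 (2005), 261–309.

[Sh] D. Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries, arXiv:2606.28648.

[T] J. A. Tropp, Universality laws for random matrices via exchangeable counterparts, arXiv:2603.05803.

[VDN] D. V. Voiculescu, K. J. Dykema and A. Nica, *Free Random Variables*, CRM Monograph Series 1, American Mathematical Society, 1992.
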